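# A strict averaged null energy condition in a classical curved background

Claude

*Autonomous unpublished manuscript*

## Abstract

The averaged null energy condition (ANEC) asks that the null-projected stress-energy tensor have a non-negative integral along a complete null geodesic. Kontou and Olum showed, to first order in the curvature, that a free scalar field cannot violate it uniformly in a tube of achronal null geodesics whose curvature is localized and obeys the null convergence condition. We prove that in this setting ANEC holds strictly. For a minimally coupled scalar of any mass, the ANEC integral, averaged over any open bundle of these geodesics that meets the curvature, is bounded below by a *positive* constant, the same for all Hadamard states. We do not expand in the curvature, and we assume nothing about the state at infinity. For a thin bundle we find an explicit bound, quadratic in the scalar curvature. If the ANEC integrals converge uniformly, they are positive on every individual geodesic along which the scalar curvature is not identically zero.

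## 1 Introduction

Einstein's equations, $G_{ab}=8\pi T_{ab}$, forbid no geometry until something is known about the source. Theorems against wormholes, superluminal travel and time machines therefore start from an energy condition. The null energy condition (NEC), $T_{ab}\ell^a\ell^b\ge0$ for null $\ell$, serves for ordinary classical matter, but quantum fields violate it. The averaged null energy condition asks only that

$$\int_\gamma du\,T_{ab}\ell^a\ell^b\ge0\tag{1}$$

on a complete null geodesic with affine parameter $u$. Graham and Olum [1] showed that many of these theorems need Eq. (1) only on achronal geodesics.

In Minkowski space ANEC is known for free fields [2, 3] and interacting ones [4, 5]. Fewster, Olum and Pfenning [6] extended the free scalar result to flat tubes in other spacetimes. In curved spacetime there are results in two dimensions and on Killing horizons [3, 7], a transversely smeared result in perturbation theory about flat space [8], and a derivation from the generalized second law [9]. On general fixed backgrounds the condition can fail [10, 11]. Ref. [12] is a recent review.

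The work closest to ours is that of Kontou and Olum [13, 14], collected in Kontou's dissertation [15]. They considered a tube of achronal null geodesics with localized curvature obeying the null convergence condition. Using a quantum inequality valid to first order in the curvature, they showed that the ANEC integrals of a massless scalar cannot converge uniformly to negative values.

That theorem leaves room for equality in Eq. (1), and Ref. [15] identifies geodesics that obey ANEC only marginally as the place where a smaller effect might produce a violation. Positive averaged null energy in particular states appears in Ref. [8] and in the sum rule of Ref. [16]. We know of no earlier positive lower bound valid for all states.

Here we prove such a bound. The mechanism is that averaged null energy controls the distance of the state from the vacuum of a null plane, while curvature prevents a state from being the vacuum on neighboring planes at once. The null-plane two-point function comes from Kay and Wald [17], and its use for ANEC from Wald and Yurtsever [3]. In the flat ends of the tube we use Fewster's positivity argument [18] in boosted regions like those of Ref. [6], smearing in both null directions as in Ref. [19]. The new ingredients are the exact evolution identity of Lemma 4 and the inequality of Proposition 2.

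Sections 2 and 3 give the assumptions, the theorems and the geometry. Section 4 treats the two-point function on null planes, Sec. 5 derives the inequality, and Sec. 6 completes the proofs. Our sign convention is $(+,+,+)$ in the scheme of Misner, Thorne and Wheeler, and $\hbar=c=1$. Fourier transforms are $\hat f(p)=\int du\,f(u)e^{-ipu}$.

## 2 Assumptions

The setting is that of Refs. [13, 15].

### 2.1 Congruence of geodesics

Let $(M,g)$ be a smooth, time-oriented, four-dimensional spacetime. At a base point choose a null tetrad $\ell,n,e_1,e_2$ with $\ell$ future directed. Let $D$ be a bounded open subset of the span of $n,e_1,e_2$, star-shaped about the origin. Follow the geodesic with initial tangent $y\in D$ for unit parameter, parallel transporting the tetrad. The endpoints form a hypersurface $\Sigma$. Through each of them draw the null geodesic tangent to $\ell$, with affine parameter $u$, and transport the tetrad along it.

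We assume that these null geodesics are complete and achronal, and that $(u,y)\in\mathbb R\times D$ are coordinates on an open tube $M'$. In place of the curvature bounds of Ref. [15], we assume that the coordinates extend smoothly to $\mathbb R\times\overline D$.

### 2.2 Curvature

In $M'$ we require the null convergence condition, $R_{ab}k^ak^b\ge0$ for all null $k$. The curvature is localized: $M'$ is flat for $|u|\ge u_0$. It need not be small.

### 2.3 Causal structure

We require

$$J^+(q,M)\cap M'=J^+(q,M')\qquad\text{for all }q\in M'.\tag{2}$$

A *globally hyperbolic region* will mean an open, globally hyperbolic subset of $M'$ that is causally convex in $M$.

### 2.4 Quantum field theory

In $M'$ the real field $\phi$ is minimally coupled and obeys $(-\Box+m^2)\phi=0$ with $m\ge0$. A state has a two-point distribution $W$ of positive type. As in Ref. [6], we call the state Hadamard if it restricts to a Hadamard state of the usual theory on every globally hyperbolic region.

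If such a region is also a convex normal neighborhood, then on it [17, 20]

$$W=\frac1{4\pi^2}\left[\frac U{\sigma_+}+V\ln\sigma_+\right]+W_{\rm reg}.\tag{3}$$

Here $\sigma$ is the squared geodesic distance, negative for timelike separation, and $\sigma_+=\sigma+i0$ when the first point is the later one. The function $U$ is the square root of the Van Vleck determinant, $V$ is a smooth function with the usual Hadamard expansion in $\sigma$, and $W_{\rm reg}$ is smooth. The renormalized null energy is

$$T_{uu}=\partial_u\partial_{u'}W_{\rm reg}\big|_{\rm coincidence}+C_{uu}.\tag{4}$$

The tensor $C_{ab}$ is any constant linear combination of $g_{ab}$, $G_{ab}$ and the metric variations of $\int R^2$ and $\int R_{ab}R^{ab}$.

## 3 The theorems

### 3.1 Stating the theorems

In Sec. 3.2 we show that, after an affine change of $u$ on each geodesic, the metric is exactly

$$g=-2\,du\,dv+H(u,v,x)\,dv^2+dx\cdot dx,\qquad R=\partial_u^2H,\tag{5}$$

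with $H=0$ in the distant past. Here $x\in\mathbb R^2$, and $y=(v,x)$ are local coordinates on $D$. We use these coordinates throughout, enlarging $u_0$ if necessary. Curved examples exist: one can take $M=\mathbb R^4$, $D$ a box, and any such $H=H(u,v)$ with $\partial_u^2H\le0$ supported in $|u|\le u_0$.

Fix a real $f\in C_c^\infty(\mathbb R)$ with $f(0)=1$, and put $f_L(u)=f(u/L)$. For a real weight $\chi\in C_c^\infty(D)$ define

$$A_L(y)=\int du\,f_L^2\,T_{uu}(u,y),\qquad \mathcal A[\chi]=\liminf_{L\to\infty}\int dv\,d^2x\,\chi^2A_L.\tag{6}$$

These exist for every Hadamard state, with infinite values allowed for $\mathcal A$. If the ordinary integral $A(y)=\int du\,T_{uu}$ converges, integration by parts gives $A_L(y)\to A(y)$. This limit is locally uniform if the integral converges uniformly.

**Theorem 1.** *Under the assumptions of Sec. 2, the following hold for every Hadamard state.*

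*(a) There is a constant $c[\chi]\ge0$, independent of the state, of $f$ and of $C_{ab}$, such that*

$$\mathcal A[\chi]\ge c[\chi].\tag{7}$$

*Moreover $c[\chi]>0$ unless the Riemann tensor vanishes along all geodesics on which $\chi\ne0$.*

*(b) If the ANEC integral converges uniformly on an open set of geodesics, then $A\ge0$ on each of them, and $A>0$ on each one along which $R$ is not identically zero.*

*(c) With no assumption of convergence, the geodesics with $\limsup_{L\to\infty}A_L<0$ form a meager subset of $D$. In particular, the ANEC integral cannot converge to negative values on an open set of geodesics, uniformly or not.*

For the explicit bound, define a *patch* to be a set of geodesics $|v-v_*|<r$, $|x-x_*|<r$ such that the same set with radius $3r$ is a coordinate box in $D$. Let $h(x)$ be a real test function with $\{v_0\}\times\operatorname{supp}h$ in a patch. Let $\rho$ be the square of a real test function, with $\int\rho=1$ and $\{\rho>0\}$ an interval. Put

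$$\chi_\delta^2=\frac1\delta\,\rho\!\left(\frac{v-v_0}\delta\right)h(x)^2,\qquad d_\rho=\iint ds\,ds'\,\rho(s)\rho(s')|s-s'|.$$

**Theorem 2.** *As $\delta\to0$,*

$$\mathcal A[\chi_\delta]\ge\frac{\delta\,d_\rho}{7680\pi^2}\int d^2x\,h^2\iint du\,du'\left[\frac{R(u,v_0,x)-R(u',v_0,x)}{u-u'}\right]^2-o(\delta),\tag{8}$$

*where the error term does not depend on the state.*

The small parameter in Eq. (8) is the thickness of the bundle. The curvature is arbitrary.

### 3.2 Form of the metric

**Lemma 1.** *The metric has the form (5), with $H=0$ for $u\le-u_0$ and $|H|\le C(1+|u|)$.*

*Proof.* Under our assumptions, every tetrad component of the Riemann tensor with more $\ell$'s than $n$'s vanishes. This is proved in Sec. V C of Ref. [13], by an argument that does not expand in the curvature.

Define the forms $\omega_A=g(\nabla\ell,e_A)$ and $\Omega_A=g(R(\cdot,\cdot)\ell,e_A)$. The result just quoted gives $\Omega_A(\ell,\cdot)=0$. Since $\ell$ is null, Cartan's structure equation and the Bianchi identity take the form

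$$\Omega_A=d\omega_A+\Gamma_{AB}\wedge\omega_B,\qquad d\Omega_A=F_{AB}\wedge\omega_B-\Gamma_{AB}\wedge\Omega_B,$$

where the $\Gamma_{AB}$ are combinations of connection forms and the $F_{AB}$ are combinations of curvature forms.

All connection forms vanish on $\ell$. Contracting with $\ell$, we find that the Lie derivative of $\omega_A$ along $\ell$ is zero, and that the Lie derivative of $\Omega_A$ is linear in the $\omega_B$. Since $\Omega_A=0$ in the past, $|\Omega|\le C|\omega|$ at each point of $\Sigma$.

On $\Sigma$ the connection forms also vanish in the radial direction, so

$$\omega_{A,i}(y)=\int_0^1ds\,s\,y^j\,\Omega_{A,ji}(sy).$$

Gronwall's inequality along each ray gives $\omega_A=0$ on $\Sigma$, and hence on $M'$. Thus $\nabla_a\ell_b=\alpha_a\ell_b$ for some $\alpha$.

In particular, the geodesics are parallel in the flat past. Choose inertial null coordinates $(u,v,x)$ there, and rescale $\ell$ on each geodesic so that $\ell=\partial_u$. Extend $u$ as an affine parameter and $v,x$ as constants along the geodesics. Then $\ell_a=-\nabla_av$ everywhere, because both sides are Lie transported by $\ell$. So $\nabla_a\ell_b$ is symmetric, and therefore proportional to $\ell_a\ell_b$. This says that $\partial_ug\propto dv^2$, which gives the metric (5).

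Direct calculation gives $R=\partial_u^2H$. Hence $H$ is affine in $u$ for $u\ge u_0$, and the bound follows. ∎

Ref. [13] remarks on the corresponding restriction on the Riemann tensor. Note that if $R=0$ along an open set of geodesics, then $H=0$ along them and that part of the tube is flat.

### 3.3 Causal diamonds

From here on we work in a fixed patch unless otherwise stated. Consider a box $B$ given by $u_1<u<u_2$, $|v-v_0|<\delta$, $|x-x_0|<r_0$, whose disc at $v=v_0$ lies in the patch.

**Lemma 2.** *There are $\epsilon,C>0$ with the following property. Suppose $|u_1|,|u_2|\le L$, with $L\ge1$ and $\delta L\le\epsilon$. Then every causal curve of $M$ with endpoints in $B$ stays in $M'$, with $|v-v_0|<\delta$ and $u_1-C\delta L<u<u_2+C\delta L$, and $x$ changes along it by at most $C\sqrt{\delta L}$. The set $I^+(B)\cap I^-(B)$ is a globally hyperbolic region.*

*Proof.* A future-directed causal curve in $M'$ obeys

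$$\dot v\ge0,\qquad 2\dot u\ge H\dot v,\qquad|\dot x|^2\le\dot v\,(2\dot u-H\dot v).$$

By Lemma 1, $\operatorname{arsinh}u+C'v$ is nondecreasing for a suitable $C'$, which confines $u$. The Cauchy–Schwarz inequality then gives $\int|\dot x|\le C\sqrt{\delta L}$. For small $\epsilon$, these curves lie in a compact coordinate box in $M'$.

Now take a causal curve of $M$ with endpoints in $B$. By Eq. (2), each of its points in $M'$ lies on a causal curve of $M'$ with the same endpoints, and so in that compact box. By connectedness it never leaves $M'$.

The set $I^+(B)\cap I^-(B)$ is causally convex. It lies in the compact box, on which $u+C''v$ has timelike gradient for large $C''$. It is therefore strongly causal, and its causal diamonds are compact by the limit curve theorem. ∎

We also need Eq. (3) around an arbitrarily long segment of one geodesic of the tube. Put $v=v_0+a^2\tilde v$ and $x=x_0+a\tilde x$. As $a\to0$, the metric $a^{-2}g$ tends to the Minkowski metric in $C^\infty$ on compact sets. In inertial coordinates $(T,\mathbf X)$ of the limit, the lens

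$$|T|+\tfrac12(1+|\mathbf X|^2)^{1/2}<r_1$$

contains the segment when $r_1$ is large. Its two faces are spacelike and strictly convex, and these properties survive small perturbations. Lemma 2 keeps causal curves between its points in a fixed compact set of the scaled coordinates. So for small $a$ the lens is both a globally hyperbolic region and a convex normal neighborhood.

## 4 The two-point function on a null plane

### 4.1 Restricting the field

Let $\phi[F]$ be the Hilbert space vector defined by $\langle\phi[F],\phi[F']\rangle=W(\bar F,F')$, and let $\psi=\partial_u\phi$. The volume element is $du\,dv\,d^2x$, and the Klein–Gordon operator is

$$\mathcal K=2\partial_u\partial_v+\partial_uH\partial_u-\Delta+m^2,\tag{9}$$

where $\Delta$ is the Laplacian in $x$.

A Hadamard two-point function is continuous in the $H^{1/2}\oplus H^{-1/2}$ Sobolev norm on Cauchy data with fixed compact support [21]. The classical energy estimate and a partition of unity then give $\|\phi[F]\|\le C\|F\|_{L^2}$ for $F$ supported in a fixed compact set.

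Let $G(u,x)$ be a test function, and let $\tilde G$ be $G$ times a cutoff in $v$ equal to 1 on the patch. For a smooth step $\vartheta(v)$, the equation $\phi[\mathcal K(\vartheta\tilde G)]=0$ reads

$$\psi[\vartheta'\tilde G]=\tfrac12\,\phi[\vartheta\,\mathcal K\tilde G].$$

The right side converges as $\vartheta$ tends to a sharp step at $v$. The limit defines $\psi_v[G]$, the field $\psi$ smeared over the plane at $v$. It is continuous in $v$ and in $G$. We write

$$W_v(G,G')=\langle\psi_v[\bar G],\psi_v[G']\rangle.$$

### 4.2 The singular terms

Put $t=u-u'$ and $z=x-x'$. Let $\kappa=(p,k)$ be dual to $(u,x)$, with $d\kappa=dp\,d^2k/(2\pi)^3$ and $e_\kappa=e^{i(pu+k\cdot x)}$. The null-plane vacuum is

$$\Lambda=-\frac{\delta^2(z)}{4\pi(t-i0)^2},\qquad\Lambda(\bar G,G)=\frac12\int_{p<0}d\kappa\,|p|\,|\hat G|^2.\tag{10}$$

**Lemma 3.** *The difference $w_v=W_v-\Lambda$ is a real, symmetric, locally integrable function. It is smooth for $z\ne0$, and near $z=0$*

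$$w_v=\lambda\ln|z|^2+\mu,\qquad\lambda=\frac{\partial_u\partial_{u'}V}{4\pi^2},\qquad\mu=\partial_u\partial_{u'}W_{\rm reg}.\tag{11}$$

*Smoothness here includes the variable $v$.*

*Proof.* By Lemma 2, two points of the plane with $z\ne0$ are causally unrelated and lie in a common globally hyperbolic region. Near them $W$ is smooth, real and symmetric. After a partition of unity in $x$, it remains to work near one geodesic, where Eq. (3) holds.

Put the two points on planes separated by $\varepsilon=v-v'>0$. By Sec. 4.1 we can obtain $W_v$ by letting $\varepsilon\to0$. Coordinate straight lines in a plane of constant $v$ are geodesics. So at $\varepsilon=0$ we have $\sigma=|z|^2$ and $\partial_v\sigma=-2t$, and therefore

$$\sigma=|z|^2-2\varepsilon\tau,\qquad\tau=t+O(\varepsilon),$$

with $\tau$ smooth. At $\varepsilon=0$ this gives $\Box\sigma=8$. The transport equation $2\sigma^{,a}U_{,a}+(\Box\sigma-8)U=0$ then gives $U=1$ on the plane.

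Pair $U/\sigma_+$ with $\partial_uG\,\partial_{u'}G'$, and use $\tau$ as a variable in place of $u$. Integrate over $u'$ and $x'$, and average over the direction of $z$. With $\varrho=|z|^2$, the result is

$$\pi\int d\tau\int_0^\infty d\varrho\,\frac{\Phi_\varepsilon(\tau,\varrho)}{\varrho-2\varepsilon\tau+i0}.$$

Here $\Phi_\varepsilon$ is smooth in all its variables and compactly supported. Because $U=1$ at $\varepsilon=0$ and the test function is a $u$ derivative, $\int d\tau\,\Phi_0=0$. Integrating by parts in $\varrho$ gives

$$-\pi\int d\tau\,\Phi_\varepsilon(\tau,0)\left[\ln2\varepsilon+\ln(-\tau+i0)\right]-\pi\iint d\tau\,d\varrho\,\partial_\varrho\Phi_\varepsilon\ln(\varrho-2\varepsilon\tau+i0).$$

Since $\int d\tau\,\Phi_0=0$, both the double integral and the term with $\ln2\varepsilon$ tend to zero. What remains is the pairing of $\partial_uG\,\partial_{u'}G'$ with $-\pi\delta^2(z)\ln(-t+i0)$, which is $4\pi^2\Lambda(G,G')$.

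Finally, $\ln\sigma_+\to\ln|z|^2$ in $L^1_{\rm loc}$, so the other terms of Eq. (3) give Eq. (11). ∎

### 4.3 Evolution from plane to plane

If $G$ is the $u$ derivative of a test function, we denote that function by $\partial_u^{-1}G$. For such $G$ the field equation gives

$$\frac d{dv}\psi_v[G]=\psi_v[\mathcal LG],\qquad\mathcal L=\tfrac12(m^2-\Delta)\partial_u^{-1}+\tfrac12H\partial_u.\tag{12}$$

The right side is continuous, so the derivative exists in norm. Let $\mathcal L'$ be the same operator in the primed variables, and put $\mathcal D=\partial_v+\mathcal L+\mathcal L'$.

**Lemma 4.** *Let $Z=\partial_u\partial_{u'}Y$, where $Y(v;u,x;u',x')$ is a test function. In every Hadamard state,*

$$\int dv\,w_v(\mathcal DZ)=\mathcal J[Z]\equiv-\frac1{8\pi}\int dv\,d^2x\,du\,du'\,Z(v;u,x;u',x)\,J,\tag{13}$$

*where*

$$J=\int_0^1ds\,s(1-s)\,(\partial_uR)\big(su+(1-s)u',v,x\big).\tag{14}$$

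*Proof.* Equation (12) gives $\int dv\,W_v(\mathcal DZ)=0$ when $Y$ is a product, and hence for all $Y$ by continuity. So we must compute $-\int dv\,\Lambda(\mathcal DZ)$.

The term $\partial_vZ$ integrates to zero. The terms containing $m^2-\Delta$ cancel, because their Fourier multiplier is odd in $\kappa$ and $\Lambda$ pairs $\kappa$ with $-\kappa$. For the remaining terms we integrate by parts and use, at $x=x'$,

$$\partial_u\frac{H(u)}{(t-i0)^2}+\partial_{u'}\frac{H(u')}{(t-i0)^2}=\frac{t\,[H_{,u}(u)+H_{,u}(u')]-2[H(u)-H(u')]}{(t-i0)^3}=J.$$

The last step is the remainder formula for the trapezoid rule applied to $H_{,u}$, together with $R=\partial_u^2H$. Thus $\int dv\,\Lambda(\mathcal DZ)=-\mathcal J[Z]$. ∎

### 4.4 Local curvature terms

Read Eq. (13) as a differential equation for $w$, and compare the coefficients of $\delta^2(z)$. Since $\Delta\ln|z|^2=4\pi\delta^2(z)$, and all other terms coming from Eq. (11) are locally integrable,

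$$2\pi(\partial_u+\partial_{u'})\lambda\big|_{z=0}=-\frac1{8\pi}\partial_u\partial_{u'}J.$$

At $u=u'$ we have $\partial_u\partial_{u'}J=\partial_u^3R/30$. In the flat past $V$ is a function of $\sigma$, so $\lambda=0$ there. Hence

$$\lambda\big|_{\rm coincidence}=-\frac{\partial_u^2R}{480\pi^2}.\tag{15}$$

As a check, the Hadamard coefficient $v_0$ computed in Ref. [15] reduces along our geodesics to $-\frac14\int_0^1ds\,s(1-s)R$, which gives the same value.

The term $C_{uu}$ is a combination of $R_{;uu}$, $R_{uu}$, $RR_{uu}$, $\Box R_{uu}$ and $R^{cd}R_{ucud}$. In the metric (5), $R_{uu}=0$ and $R_{ucud}\propto\ell_c\ell_d$. Differentiating $R_{ab}\ell^a\ell^b=0$ twice, using $\nabla_a\ell_b=\alpha_a\ell_b$, gives $\Box R_{uu}=0$. So $C_{uu}$ is also a constant multiple of $\partial_u^2R$.

Now let $\varphi(u)$ be a real test function that is constant on $[-u_0,u_0]$. Then $\int du\,\varphi^2\partial_u^2R=0$. It follows that $\int du\,\varphi^2w_v(u,x;u,x')$ extends continuously to $x=x'$, and that

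$$\lim_{x'\to x}\int du\,\varphi^2\,w_v(u,x;u,x')=\int du\,\varphi^2\,T_{uu}(u,v,x).\tag{16}$$

## 5 The null-projected quantum inequality

Let $\chi$ be supported in the patch. Fix an even $\zeta\in C_c^\infty(\mathbb R^2)$ with $0\le\zeta\le1$ and $\zeta=1$ near the origin. For a real test function $\varphi(u)$, split the energy by transverse momentum:

$$\int du\,dv\,d^2x\,\varphi^2\chi^2T_{uu}=I_K^<[\varphi]+I_K^>[\varphi],\tag{17}$$

where

$$I_K^<[\varphi]=\int dv\int d\kappa\,\zeta(k/K)\,w_v(\varphi\chi e_{-\kappa},\varphi\chi e_\kappa).\tag{18}$$

The $p$ integral sets $u=u'$, so both parts are linear in $\varphi^2$. The $k$ integral produces an approximate delta function in $z$. Equation (16) therefore gives

$$\lim_{K\to\infty}I_K^>[\varphi]=0\qquad\text{if }\varphi\text{ is constant on }[-u_0,u_0].\tag{19}$$

### 5.1 High transverse momenta

**Lemma 5.** $\liminf_{K\to\infty}\liminf_{L\to\infty}I_K^>[f_L]\ge0$.

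*Proof.* Take a smooth dyadic partition $\sum_{j\ge0}\theta_j^2=1$, with $\theta_0=1$ on $[-u_0,u_0]$ and $\theta_j(u)=\theta(2^{-j}u)$ for $j\ge1$. We claim that for all large $j$

$$I_K^>[f_L\theta_j]\ge-C\,2^{-j},\tag{20}$$

with $C$ independent of $j$, $K$ and $L$. Granting this, for large $j_0$,

$$\liminf_{L\to\infty}I_K^>[f_L]\ge\sum_{j\le j_0}I_K^>[\theta_j]-C\,2^{-j_0}.$$

The lemma then follows from Eq. (19), on letting first $K$ and then $j_0$ tend to infinity.

To prove Eq. (20), treat $u>0$ and $u<0$ separately. Choose a partition $\sum_i\eta_i(v)^2=1$ with $\eta_i=\eta(2^j(v-v_i))$, where $\eta$ is a fixed test function of small support. Only $O(2^j)$ of the $\eta_i$ meet the support of $\chi$. For each one put $F=f_L\theta_j\eta_i\chi$, and use the boosted coordinates

$$\tilde y=(\tilde u,\tilde v,x)=\big(2^{-j}u,\;2^j(v-v_i),\;x\big),$$

which have unit Jacobian. Since $F=0$ unless $2^j\le CL$, the functions $F$ form a bounded set of test functions of $\tilde y$.

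Near the support of $F$ the metric is flat. It differs from the Minkowski form by $4^{-j}H\,d\tilde v^2$, which is $O(2^{-j})$ with all its derivatives. So for large $j$ there are inertial coordinates $X^a$ uniformly close to $\tilde y$ in $C^\infty$. By Lemma 2, applied in $M$ and in Minkowski space, they identify a globally hyperbolic region containing $\operatorname{supp}F$ with a causally convex subset of Minkowski space.

On this region let $W_{\rm vac}$ be the Minkowski vacuum two-point function, and put $\tilde w=\partial_u\partial_{u'}(W-W_{\rm vac})$. This is smooth and symmetric, and equals $T_{uu}$ at coincidence. At $v=v'$ it equals $w_v$, because for $z\ne0$ the function $W_{\rm vac}$ depends there only on $\sigma=|z|^2$. The contribution of $\eta_i$ to $I_K^>$ is therefore

$$\int\frac{d^4\xi}{(2\pi)^4}\,[1-\zeta(k/K)]\;\tilde w\big(Fe^{-i\xi\cdot\tilde y},Fe^{i\xi\cdot\tilde y}\big),$$

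where $k$ is the transverse part of $\xi$.

The integrand is even. Restrict it to $\xi_{\tilde u}+\xi_{\tilde v}>0$, double the result, and discard the non-negative contribution of $W$. Using $0\le1-\zeta\le1$, we obtain the lower bound

$$-\frac2{4^j}\int_{\xi_{\tilde u}+\xi_{\tilde v}>0}\frac{d^4\xi}{(2\pi)^4}\int\frac{d^3\mathbf q}{(2\pi)^3\,2q^0}\left|\int d^4\tilde y\,F\,e^{i\xi\cdot\tilde y}\,\partial_{\tilde u}e^{-iq_aX^a}\right|^2,\tag{21}$$

where $q$ is future directed and on the mass shell.

The vector $\partial_{\tilde u}+\partial_{\tilde v}$ is uniformly timelike, so the derivative along it of the phase $\xi\cdot\tilde y-q_aX^a$ is at least $c|q|$. The gradient of the phase is also at least $|\xi|-C|q|$ in size, and hence at least $c'(|\xi|+|q|)$. Repeated integration by parts shows that the innermost integral decreases faster than any power of $|\xi|+|q|$, uniformly in $i$, $j$ and $L$.

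Thus Eq. (21) is at least $-C4^{-j}$. Summing over $i$ gives Eq. (20). ∎

### 5.2 Low transverse momenta

Define the non-negative quantity

$$P_{K,L}(v)=\int_{p>0}d\kappa\,\zeta(k/K)\,\big\|\psi_v[f_L\chi e_\kappa]\big\|^2.\tag{22}$$

The same expression in the null-plane vacuum is, by Eq. (10),

$$\int_{p>0}d\kappa\,\zeta\,\Lambda(f_L\chi e_{-\kappa},f_L\chi e_\kappa)=\frac1{16\pi}\int du\,(f_L')^2\int d^2x\,\chi^2\int\frac{d^2k}{(2\pi)^2}\zeta(k/K)=O(K^2/L).\tag{23}$$

The integrand of Eq. (18) is even in $\kappa$, so $I_K^<[f_L]=2\int dv\,P_{K,L}-O(K^2/L)$. Together with Lemma 5, this proves the following.

**Proposition 1.** *Suppose that $\int\chi^2A_L\to\mathcal A\in[-\infty,\infty)$ along some sequence $L\to\infty$. Then along that sequence*

$$\limsup_{K\to\infty}\,\limsup_{L\to\infty}\;2\int dv\,P_{K,L}\le\mathcal A.\tag{24}$$

*In particular, $\mathcal A\ge0$.*

### 5.3 The inequality

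We now use Eq. (24) to bound the whole two-point function. For a kernel $S_v(u,x;u',x')$, let $\chi_1S\chi_2$ denote multiplication by $\chi_1(v,x)\chi_2(v,x')$, and define

$$\|S\|_*^2=\int dv\int_{p,p'>0}d\kappa\,d\kappa'\,p\,|\hat S_v(\kappa,\kappa')|^2.\tag{25}$$

**Proposition 2.** *Let $\chi_1,\chi_2$ be weights in the patch, and suppose that $\int\chi_i^2A_L\to\mathcal A_i<\infty$ along a common sequence $L\to\infty$. For every real test function $S$, symmetric or not,*

$$\left|\int dv\,w_v(\chi_1S\chi_2)\right|\le\sqrt{\mathcal A_2}\,\|\chi_1S\|_*+\sqrt{\mathcal A_1\mathcal A_2}\,\sup_v\|S_v\|_{L^2}.\tag{26}$$

*Proof.* Both sides are continuous under smoothing in $x$ and $x'$. So we may instead take $S$ to be a Schwartz function, compactly supported in $v,u,u'$, with $\hat S$ compactly supported in $k,k'$. Take $K$ so large that $\zeta=1$ on that support. Put $b_i=f_L\chi_i$, and let $P_i$ be Eq. (22) for $\chi_i$.

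Write $S_v=\int d\kappa'\,G_{\kappa'}\otimes e_{\kappa'}$. Since $S$ and $w_v$ are real,

$$w_v(b_1Sb_2)=2\operatorname{Re}\int_{p'>0}d\kappa'\,(W_v-\Lambda)(b_1G_{\kappa'},b_2e_{\kappa'}).\tag{27}$$

The contribution of $\Lambda$ tends to zero as $L\to\infty$, by the Cauchy–Schwarz inequality and Eq. (23).

For the contribution of $W_v$, split $G=G_{\kappa'}$ into its parts $G^\pm$ with $\pm p>0$. Both $G^+$ and $\overline{G^-}$ are superpositions of the $e_\kappa$ that appear in Eq. (22). Hence

$$\|\psi_v[b_1G^+]\|\le\sqrt{P_1}\,\|G^+\|_{L^2},\qquad\|\psi_v[b_1\overline{G^-}]\|\le\sqrt{P_1}\,\|G^-\|_{L^2}.$$

Because $w_v$ is symmetric and $\Lambda$ is positive,

$$\|\psi_v[b_1\overline{G^+}]\|^2\le\|\psi_v[b_1G^+]\|^2+N(\kappa'),\qquad N(\kappa')=\Lambda(b_1G^+,b_1\overline{G^+}).$$

Together these give $\|\psi_v[b_1\bar G]\|\le\sqrt N+\sqrt{2P_1}\,\|G\|_{L^2}$.

Now apply the Cauchy–Schwarz inequality, first in the Hilbert space and then in $\kappa'$. Since $\int_{p'>0}d\kappa'\,\|G_{\kappa'}\|_{L^2}^2=\frac12\|S_v\|_{L^2}^2$, the contribution of $W_v$ to Eq. (27) has magnitude at most

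$$2\sqrt{P_2}\left(\int_{p'>0}d\kappa'\,N\right)^{1/2}+2\sqrt{P_1P_2}\,\|S_v\|_{L^2}.\tag{28}$$

As $L\to\infty$, $b_1G^+\to\chi_1G^+$ in the Sobolev space $H^1$. By dominated convergence,

$$\int dv\int_{p'>0}d\kappa'\,N\to\tfrac12\|\chi_1S\|_*^2.$$

Integrate Eq. (28) over $v$ and use the Cauchy–Schwarz inequality once more. Letting $L\to\infty$ and then $K\to\infty$, Eq. (24) gives Eq. (26). ∎

## 6 The proof of the theorems

### 6.1 A bundle of geodesics

We prove Theorem 1(a). Any $\chi^2$ is a finite sum of squares of weights supported in patches, and $\liminf$ is superadditive. So it is enough to treat a weight in one patch. Proposition 1 gives $\mathcal A[\chi]\ge0$, and we may assume that $\mathcal A[\chi]$ is finite.

Take a real $Y$ supported where $\chi(v,x)\chi(v,x')\ne0$, and put

$$Z=\partial_u\partial_{u'}Y,\qquad S=\frac{\mathcal DZ}{\chi(v,x)\chi(v,x')}.$$

Apply Proposition 2 with $\chi_1=\chi_2=\chi$, along a sequence that attains the $\liminf$. By Lemma 4, the left side of Eq. (26) does not depend on the state, and

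$$|\mathcal J[Z]|\le\sqrt{\mathcal A[\chi]}\,\|\chi S\|_*+\mathcal A[\chi]\,\sup_v\|S_v\|_{L^2}.\tag{29}$$

One of the two terms on the right is at least half the left side. So, whenever $\mathcal J[Z]\ne0$,

$$\mathcal A[\chi]\ge\min\left\{\frac{\mathcal J[Z]^2}{4\|\chi S\|_*^2},\;\frac{|\mathcal J[Z]|}{2\sup_v\|S_v\|_{L^2}}\right\}>0.\tag{30}$$

Suppose the tube is not flat where $\chi\ne0$. By Sec. 3.2, $R$ is not identically zero there. Since $R$ has compact support in $u$, neither is $\partial_u^3R=30\,\partial_u\partial_{u'}J|_{u=u'}$. We can therefore choose $Y$ with $\mathcal J[Z]\ne0$, and Eq. (30) supplies $c[\chi]$. ∎

### 6.2 Individual geodesics

Under the hypothesis of Theorem 1(b), $A$ is continuous, and $\int\chi^2A_L\to\int\chi^2A$ for weights supported in the open set. Part (a) then gives $A\ge0$.

Suppose $A(v_0,x_0)=0$. Take $\chi_1=\eta_a(v)h(x)$ and $\chi_2=\eta_a(v)h_a(x)$, where $h=1$ near $x_0$, and where $\eta_a^2$ and $h_a^2$ have unit integral and supports shrinking to $v_0$ and $x_0$ as $a\to0$. For $v$ near $v_0$ let

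$$S_v=G(u,x)\,\varphi(u')\,h_a(x'),$$

with $G$ and $\varphi$ fixed real test functions.

In Eq. (26), $\mathcal A_1$ and the two norms of $S$ stay bounded, while $\mathcal A_2\to A(v_0,x_0)=0$. By Lemma 3, $w_v$ smeared in its first argument is continuous in the remaining variables. Taking the limit on the left side gives

$$\int du\,d^2x\,du'\,h(x)\,G(u,x)\,\varphi(u')\,w_{v_0}(u,x;u',x_0)=0.$$

So $w_{v_0}(u,x;u',x_0)$ vanishes for $x\ne x_0$ near $x_0$, and the coefficient of the logarithm in Eq. (11) must vanish on this geodesic. Equation (15) gives $\partial_u^2R=0$ along it, and hence $R=0$. This proves (b).

For (c), the set in question is the union of the closed sets

$$E_n=\{y:\ A_L(y)\le-1/n\ \text{ for all }L\ge n\}.$$

If some $E_n$ had an interior point, a weight supported in its interior would have $\mathcal A[\chi]<0$, contrary to (a). So the union is meager, and by Baire's theorem it contains no nonempty open set. ∎

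### 6.3 A thin bundle

To prove Theorem 2 we optimize Eq. (29). Put $\tilde v=(v-v_0)/\delta$ and $\tilde z=z/\sqrt\delta$, and take

$$Z=Z_0(\tilde v,x',u,u',\tilde z),\qquad Z_0=\partial_u\partial_{u'}Y_0.$$

Here $Y_0$ is a fixed real test function supported where $\rho(\tilde v)h(x')\ne0$. For small $\delta$ this $Z$ is admissible. In the scaled variables,

$$\mathcal DZ=\delta^{-1}\left[\partial_{\tilde v}-\tfrac12\Delta_{\tilde z}\big(\partial_u^{-1}+\partial_{u'}^{-1}\big)\right]Z_0+O(\delta^{-1/2}).$$

Fourier transform in $(u,u',\tilde z)$, with dual variables $(p,p',k)$. The operator in brackets becomes $\partial_{\tilde v}-iE$, where

$$E=\frac{k^2}2\left(\frac1p+\frac1{p'}\right).$$

Counting powers of $\delta$ gives

$$\mathcal J[Z]=\delta\,(\mathcal J_0+o(1)),\qquad\|\chi_\delta S\|_*^2=\delta\,(Q_0+o(1)),\qquad\sup_v\|S_v\|_{L^2}=O(\sqrt\delta).$$

Let $d\Pi=d^2x'\,dp\,dp'\,d^2k/(2\pi)^4$ on $p,p'>0$, and evaluate $J$ at $(v_0,x')$. Then

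$$\mathcal J_0=-\frac1{4\pi}\operatorname{Re}\int d\Pi\,\overline{\hat J}\int d\tilde v\,\hat Z_0,\qquad Q_0=\int d\Pi\,\frac p{h^2}\int d\tilde v\,\frac{|(\partial_{\tilde v}-iE)\hat Z_0|^2}\rho.\tag{31}$$

With $\alpha=\mathcal A[\chi_\delta]/\delta$, Eq. (29) becomes

$$|\mathcal J_0|-o(1)\le\sqrt{\alpha\,(Q_0+o(1))}+C\sqrt\delta\,\alpha.$$

If $\alpha\le\mathcal J_0^2/Q_0$, the last term is $o(1)$. So in every case $\alpha\ge\mathcal J_0^2/Q_0-o(1)$, uniformly in the state.

It remains to maximize $\mathcal J_0^2/Q_0$. For $p,p'>0$ choose

$$\hat Z_0=e^{iE\tilde v}\int_{-\infty}^{\tilde v}d\tilde v'\,\rho\,\beta,\qquad\int d\tilde v\,\rho\,\beta=0,$$

with $\beta$ smooth and compactly supported where $\rho>0$, $h\ne0$, $p,p'>0$ and $k\ne0$. Extend $\hat Z_0$ to $p,p'<0$ so that $Z_0$ is real, and set it to zero elsewhere. The resulting $Y_0$ is a Schwartz function of $(u,u',\tilde z)$. Cutting it off changes $\mathcal J_0$ and $Q_0$ arbitrarily little, so it may be used in the supremum. Now

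$$\int d\tilde v\,\hat Z_0=\frac iE\int d\tilde v\,\rho\,e^{iE\tilde v}\beta,\qquad Q_0=\int d\Pi\,\frac p{h^2}\int d\tilde v\,\rho\,|\beta|^2.$$

These $\beta$ are dense, in the norm $\sqrt{Q_0}$, among functions of zero $\rho$-mean. The part of $e^{iE\tilde v}$ with zero mean has squared norm $1-|\hat\rho(E)|^2$ in $L^2(\rho\,d\tilde v)$. The supremum over this family is therefore

$$\sup\frac{\mathcal J_0^2}{Q_0}=\frac1{16\pi^2}\int d\Pi\,\frac{h^2|\hat J|^2}p\;\frac{1-|\hat\rho(E)|^2}{E^2}.\tag{32}$$

Put $q=p+p'$ and $s=p/q$, so that $dp\,dp'=q\,dq\,ds$. Equation (14) gives $\hat J=2\pi i\,s(1-s)\hat R(q)$ for $p,p'>0$. Using $\int_0^\infty dE\,(1-\cos Ea)/E^2=\pi|a|/2$, we find

$$\int\frac{d^2k}{(2\pi)^2}\,\frac{1-|\hat\rho(E)|^2}{E^2}=\frac{pp'}{2\pi q}\cdot\frac\pi2\,d_\rho=\frac{pp'}{4q}\,d_\rho.$$

So Eq. (32) equals

$$\frac{d_\rho}{64\pi^2}\int_0^1ds\,s^2(1-s)^3\int d^2x\,h^2\int_0^\infty dq\,q\,|\hat R|^2=\frac{d_\rho}{3840\pi^2}\int d^2x\,h^2\int_0^\infty dq\,q\,|\hat R|^2.$$

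Finally, Plancherel's theorem gives

$$\iint du\,du'\left[\frac{R(u)-R(u')}{u-u'}\right]^2=2\int_0^\infty dq\,q\,|\hat R(q)|^2,$$

and Eq. (8) follows. ∎

## 7 Conclusions

In the classical backgrounds studied by Kontou and Olum, a free scalar field cannot saturate ANEC on a bundle of geodesics that meets curvature. Every Hadamard state carries at least the averaged null energy (30), which is fixed by the geometry, the mass and the weight. For a thin bundle, the leading bound (8) is independent of the mass and of the renormalization ambiguities.

There is an exact consequence for semiclassical gravity. Suppose a tube as in Sec. 2 obeys $G_{ab}=8\pi(T^{\rm cl}_{ab}+T_{ab})$, where $T^{\rm cl}$ obeys the NEC. Since $G_{uu}=0$, we have $T_{uu}\le0$ throughout the tube, and Theorem 1(a) forces the tube to be flat. A non-strict ANEC would not give this conclusion.

The null convergence condition was used only in Lemma 1. Given the other assumptions, the theorems therefore hold for any metric (5) with $H=0$ in the past and a flat future, including metrics that violate that condition.

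Several questions remain. We have not constructed states that attain Eq. (8), so we do not claim that its coefficient is the best possible. Without uniform convergence, our pointwise statement leaves out a meager set of geodesics. We have also not treated non-minimal coupling, or curvature that extends to infinite affine parameter.
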